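\documentclass[11pt]{article}
\usepackage[a4paper,centering,hscale=0.7,vscale=0.75]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\m}{\bar{\mu}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\enne}{\mathbb{N}}

\title{A short proof of the convergence of solutions to semilinear
  stochastic evolution equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorems of Marinelli, Di Persio and
  Ziglio on the joint continuity of mild solutions to stochastic
  evolution equations with jumps with respect to the initial datum, the
  Lipschitz coefficients and the leading linear operator. For a class of
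  integrands with dense span, a stochastic convolution is just the
  semigroup applied to an ordinary stochastic integral, and the classical
  Trotter--Kato theorem can be used path by path. One argument covers the
  drift, martingale noise and Poisson noise.
\end{abstract}

\section{Introduction}
Let $u$ be the mild solution to the equation
\begin{equation}\label{eq:M}
  du(t) + Au(t)\,dt + f(u(t))\,dt = B(u(t-))\,dM(t), \qquad u(0)=u_0,
\end{equation}
where $-A$ generates a semigroup $S$ of quasi-contractions on a Hilbert
space, $f$ and $B$ are Lipschitz continuous, and $M$ is a square
integrable martingale, possibly with jumps. Marinelli, Di Persio and
Ziglio \cite{MDZ} proved that $u$ depends continuously on $(u_0,A,f,B)$
in the norm $(\E\sup_{t\leq T}\|u(t)\|^2)^{1/2}$, when $A$ varies in the
strong resolvent sense and $f$, $B$ vary pointwise with bounded Lipschitz
constants. For Poisson noise they obtained the same conclusion for all
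moments of order $p\geq 2$. Our aim is to prove both results, under the
same hypotheses, in a much simpler way.

The difficulty is to show that the stochastic convolutions associated
with semigroups $S_n\to S$ converge with the supremum in time
\emph{inside} the expectation. With the supremum outside, It\^o's
isometry and dominated convergence suffice (see e.g.\ \cite{ZDL}). For
Wiener noise one can use the factorization method \cite{DPKZ,KvN}, but
this produces continuous paths and so is not suited to jumps. The proof
in \cite{MDZ} adapts an argument of Br\'ezis for nonlinear semigroups:
all the operators are replaced by their Yosida approximations, the data
are smoothed by means of a second parameter, the regularized equations
are compared through energy estimates, and the two parameters are then
balanced. This is carried out for each type of noise, and the drift is
treated separately. We know of no later simplification; in \cite{AMM},
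for instance, the result is quoted from \cite{MDZ}.

We use instead the identity
\begin{equation}\label{eq:idea}
  \int_a^t S_n(t-s)\bigl[S_n(s-a)\Phi(s)\bigr]\,dM(s)
  = S_n(t-a)\int_a^t \Phi(s)\,dM(s).
\end{equation}
The integral on the right does not depend on $n$, and each of its paths
has relatively compact range. Hence the right-hand side converges,
uniformly in $t$, for purely deterministic reasons. The extra factor on
the left tends to $S(s-a)$, which is harmless on short intervals by
strong continuity. No regularized equation, It\^o formula or stochastic
Fubini theorem is needed, and the domains of the generators play no role.

For a fixed semigroup, \eqref{eq:idea} is an old device. It underlies the
time discretization used by Kotelenez \cite{Kot82} to obtain maximal
inequalities and c\`adl\`ag versions (see also \cite[Ch.~9]{PZ} and
\cite{FM}), as well as the splitting scheme studied by van Neerven and
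Veraar \cite{vNV}. Our contribution is the observation that it also
yields continuity with respect to the semigroup. The proof of the maximal
inequality by dilation is due to Hausenblas and Seidler \cite{HS}, and
the final Gronwall argument is the usual one, as in \cite{MDZ}. Besides
elementary properties of stochastic integrals, we rely on three classical
facts, all of which are also used in \cite{MDZ}: the deterministic
Trotter--Kato theorem, Sz.-Nagy's dilation theorem, and a moment bound
for ordinary stochastic integrals.

The results are stated in Section \ref{sec:main}, and the classical tools
are recalled in Section \ref{sec:prel}. Section \ref{sec:conv} contains
the main step, from which the theorems are deduced in Section
\ref{sec:proof}. Section \ref{sec:add}, which is not needed for the main
results, treats the complement on additive noise given in \cite{MDZ}.

\bigskip
\noindent
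\textbf{Notation.} The symbols $\LL$, $\LL_1$ and $\LL_2$ stand for
spaces of bounded, trace class and Hilbert--Schmidt operators. Integrals
from $a$ to $b$ are taken over $(a,b]$. If $v$ is a c\`adl\`ag process,
$v_-$ is the process of its left limits, with $v_-(0)=v(0)$. Results of
\cite{MDZ} are numbered as in the arXiv version.

\section{Main results}\label{sec:main}
Fix real separable Hilbert spaces $H$ and $K$, a time $T>0$, and a
filtered probability space satisfying the usual conditions. We write
$\|\cdot\|$ for the norm of $H$ and $\Lb_p$ for $L_p(\Omega,H)$. Initial
data are always $\mathcal{F}_0$-measurable. Let $\HH_p(t)$ be the space
of adapted c\`adl\`ag $H$-valued processes on $[0,t]$ with finite norm
\[
  \|v\|_{\HH_p(t)} := \bigl(\E\sup_{s\leq t}\|v(s)\|^p\bigr)^{1/p},
\]
and set $\HH_p:=\HH_p(T)$. Let $A$ be a linear operator on $H$ such that
$A+\eta I$ is maximal monotone for some $\eta>0$.

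Let $M$ be a $K$-valued square integrable martingale. Following
\cite{MDZ}, we call (Q) the hypothesis that, for some deterministic
$Q\in\LL_1(K)$,
\[
  \langle\!\langle M,M\rangle\!\rangle(t)
  -\langle\!\langle M,M\rangle\!\rangle(s)\leq (t-s)Q,
  \qquad 0\leq s\leq t\leq T.
\]
The space $\LL_2^Q:=\LL_2(Q^{1/2}K,H)$ is normed by
$\psi\mapsto\|\psi Q^{1/2}\|_{\LL_2(K,H)}$. We compare \eqref{eq:M} with
the equations
\begin{equation}\label{eq:Mn}
  du_n(t) + A_nu_n(t)\,dt + f_n(u_n(t))\,dt = B_n(u_n(t-))\,dM(t),
  \qquad u_n(0)=u_{0n}.
\end{equation}

\begin{thm}[{\cite[Thm.~2.2]{MDZ}}]\label{thm:M}
  Suppose that \emph{(Q)} holds and that
  \begin{itemize}\setlength{\itemsep}{0pt}
  \item[\emph{(i)}] each $A_n$ is linear, $A_n+\eta_nI$ is maximal
    monotone for some $\eta_n\leq\eta$, and, for some $\lambda_0>0$, one
    has $(I+\lambda A_n)^{-1}h\to(I+\lambda A)^{-1}h$ whenever $h\in H$
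    and $0<\lambda<\lambda_0$;
  \item[\emph{(ii)}] the maps $f,f_n:H\to H$ have a common Lipschitz
    constant, and $f_n\to f$ pointwise;
  \item[\emph{(iii)}] the maps $B,B_n:H\to\LL_2^Q$ have a common
    Lipschitz constant, and $B_n\to B$ pointwise;
  \item[\emph{(iv)}] $u_{0n}\to u_0$ in $\Lb_2$.
  \end{itemize}
  Then the mild solutions $u_n$ to \eqref{eq:Mn} converge in $\HH_2$ to
  the mild solution $u$ to \eqref{eq:M}.
\end{thm}

Next, let $(Z,\mathcal{Z},m)$ be a $\sigma$-finite measure space and $\m$
a compensated Poisson random measure on $Z\times[0,T]$ with intensity
$m(dz)\,dt$. We write $L_p(Z)$ for $L_p(Z,m;H)$ and give
$L_2(Z)\cap L_p(Z)$ the larger of the two norms. The equations are now
\begin{align}
  du(t) + Au(t)\,dt + f(u(t))\,dt
    &= \int_Z G(z,u(t-))\,\m(dz,dt), \label{eq:P}\\
  du_n(t) + A_nu_n(t)\,dt + f_n(u_n(t))\,dt
    &= \int_Z G_n(z,u_n(t-))\,\m(dz,dt), \label{eq:Pn}
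\end{align}
with $u(0)=u_0$ and $u_n(0)=u_{0n}$.

\begin{thm}[{\cite[Thm.~2.4]{MDZ}}]\label{thm:P}
  Let $2\leq p<\infty$. Suppose that \emph{(i)} and \emph{(ii)} hold and
  that
  \begin{itemize}\setlength{\itemsep}{0pt}
  \item[\emph{(iii')}] the maps $h\mapsto G(\cdot,h)$ and
    $h\mapsto G_n(\cdot,h)$ from $H$ to $L_2(Z)\cap L_p(Z)$ have a common
    Lipschitz constant, and $G_n(\cdot,h)\to G(\cdot,h)$ in
    $L_2(Z)\cap L_p(Z)$ for every $h\in H$;
  \item[\emph{(iv')}] $u_{0n}\to u_0$ in $\Lb_p$.
  \end{itemize}
  Then the mild solutions $u_n$ to \eqref{eq:Pn} converge in $\HH_p$ to
  the mild solution $u$ to \eqref{eq:P}.
\end{thm}

\begin{rmk}
  Mild solutions are defined by the variation of constants formula, see
  \eqref{eq:mild} below. Their existence and uniqueness in $\HH_2$ and in
  $\HH_p$, respectively, are known \cite{Kot84,MPR}, and are part of the
  setting here as in \cite{MDZ}.
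\end{rmk}

\section{Preliminaries}\label{sec:prel}
\subsection{Convergence of semigroups}
Hypothesis (i) is in force from now on. The operators $-A$ and $-A_n$
generate strongly continuous semigroups $S$ and $S_n$, whose norms at
time $t$ are at most $e^{\eta t}$. The Trotter--Kato theorem
\cite[Thm.~III.4.8]{EN} states that, for semigroups with this common
bound, strong convergence of $(\nu I+A_n)^{-1}$ to $(\nu I+A)^{-1}$ for
one $\nu>\eta$ implies
\[
  \rho_n(h) := \sup_{r\leq T}\|S_n(r)h-S(r)h\| \longrightarrow 0
  \qquad \forall h\in H.
\]
It applies here with $\nu=1/\lambda$ and $\lambda$ small.

\begin{lemma}\label{lm:path}
  If $Y\in\HH_p$, then $\E\sup_{t\leq T}\rho_n(Y(t))^p\to0$.
\end{lemma}
\begin{proof}
  The functions $\rho_n$ have the common Lipschitz constant
  $2e^{\eta T}$, so they tend to zero uniformly on compact sets. A
  c\`adl\`ag path on $[0,T]$ has relatively compact range, because every
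  sequence of times has a monotone subsequence. Hence
  $\sup_t\rho_n(Y(t))\to0$ almost surely, and this sequence is dominated
  by $2e^{\eta T}\sup_t\|Y(t)\|\in L_p(\Omega)$.
\end{proof}

\subsection{Stochastic integrals and a maximal inequality}
We use one notation for the drift and both types of noise. In the
martingale case let $p=2$ and $E:=H\times\LL_2^Q$; in the Poisson case
let $E:=H\times(L_2(Z)\cap L_p(Z))$. The norm of $E$ is the sum of the
norms of its factors. Let $\Lambda$ be the Bochner space
$L_p(\Omega\times[0,T],E)$ over the predictable $\sigma$-field. For
$\Phi=(\phi,\psi)\in\Lambda$, the symbol $\int_0^t\Phi\,dX$ abbreviates
\[
  \int_0^t\phi(s)\,ds+\int_0^t\psi(s)\,dM(s)
  \qquad\text{or}\qquad
  \int_0^t\phi(s)\,ds+\int_0^t\!\int_Z\psi(s,z)\,\m(dz,ds),
\]
according to the case. This process is adapted and c\`adl\`ag, and
\begin{equation}\label{eq:int}
  \Bigl\|\int_0^\cdot\Phi\,dX\Bigr\|_{\HH_p}\leq N\|\Phi\|_\Lambda,
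\end{equation}
where $N=N(p,T)$ does not depend on the Hilbert space $H$. For the
Lebesgue integral this is H\"older's inequality; for $M$ it follows from
Doob's inequality, It\^o's isometry and (Q) (see \cite[Ch.~8]{PZ}); for
$\m$ it is the Bichteler--Jacod inequality \cite[Lemma~3.1]{MPR}.

A bounded operator $R$ on $H$ acts on both factors of $E$ by composition.
This action satisfies $\|Re\|_E\leq\|R\|\,\|e\|_E$ and commutes with
integration. The same is true for operators between two Hilbert spaces.

\begin{lemma}\label{lm:dom}
  Let $R,R_n:[0,T]\to\LL(H)$ be uniformly bounded and strongly
  measurable, with $R_n(s)h\to R(s)h$ for all $s$ and $h$. Then
  $R_n\Phi\to R\Phi$ in $\Lambda$ for every $\Phi\in\Lambda$.
\end{lemma}
\begin{proof}
  One has $R_n(s)e\to R(s)e$ for every $e\in E$, by dominated convergence
  in the series defining the Hilbert--Schmidt norm or in the integrals
  over $Z$. Now apply dominated convergence on $\Omega\times[0,T]$.
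\end{proof}

For $\Phi\in\Lambda$ we set
\[
  S\diamond\Phi(t):=\int_0^t S(t-s)\Phi(s)\,dX(s),
\]
and define $S_n\diamond\Phi$ in the same way. The next estimate is well
known, and we recall its proof from \cite{HS}.

\begin{prop}\label{prop:max}
  For every $\Phi\in\Lambda$, the process $S\diamond\Phi$ has a
  c\`adl\`ag version, and
  \begin{equation}\label{eq:max}
    \|S\diamond\Phi\|_{\HH_p(t)}\leq C\,\|1_{(0,t]}\Phi\|_\Lambda,
    \qquad 0<t\leq T,
  \end{equation}
  where $C:=Ne^{\eta T}$. The same holds for each $S_n$, with the same
  constant.
\end{prop}
\begin{proof}
  Apply Sz.-Nagy's theorem \cite[Thm.~I.8.1]{SF} to the contraction
  semigroup $e^{-\eta t}S(t)$. It gives a separable Hilbert space
  $\bar H\supset H$ and a strongly continuous unitary group $U$ on
  $\bar H$ such that $e^{-\eta t}S(t)=\pi U(t)|_H$ for $t\geq0$, where
  $\pi$ is the orthogonal projection onto $H$. (As $H$ is real, one
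  dilates the complexification and regards the result as a real space.)
  Thus
  \[
    S\diamond\Phi(r)
    = e^{\eta r}\pi U(r)\int_0^r e^{-\eta s}U(-s)\Phi(s)\,dX(s).
  \]
  The right-hand side is c\`adl\`ag in $r$. The bound follows from
  \eqref{eq:int} in $\bar H$, applied to the integrand cut off at time
  $t$. The argument for $S_n$ is identical.
\end{proof}

\section{Convergence of stochastic convolutions}\label{sec:conv}
We always work with the c\`adl\`ag versions just obtained.

\begin{thm}\label{thm:conv}
  If $\Phi_n\to\Phi$ in $\Lambda$, then
  $S_n\diamond\Phi_n\to S\diamond\Phi$ in $\HH_p$.
\end{thm}
\begin{proof}
  For $\Psi\in\Lambda$ set
  \[
    q(\Psi):=\limsup_{n\to\infty}
    \|S_n\diamond\Psi-S\diamond\Psi\|_{\HH_p}.
  \]
  By \eqref{eq:max}, $q$ is a seminorm with
  $q(\Psi)\leq2C\|\Psi\|_\Lambda$, and
  \begin{equation}\label{eq:q}
    q(\Psi)=\limsup_{n\to\infty}
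    \|S_n\diamond\Psi_n-S\diamond\Psi\|_{\HH_p}
    \qquad\text{whenever }\Psi_n\to\Psi\text{ in }\Lambda.
  \end{equation}
  It is therefore enough to prove that $q(\Phi)=0$.

  Fix $0\leq a<b\leq T$ and define
  \begin{gather*}
    \Psi_n(s):=1_{(a,b]}(s)\,S_n(s-a)\Phi(s),\qquad
    \Psi(s):=1_{(a,b]}(s)\,S(s-a)\Phi(s),\\
    Y(t):=\int_0^t 1_{(a,b]}\Phi\,dX.
  \end{gather*}
  Then $\Psi_n\to\Psi$ in $\Lambda$ by Lemma \ref{lm:dom}, and
  $Y\in\HH_p$ by \eqref{eq:int}. The processes $S_n\diamond\Psi_n$ and
  $S\diamond\Psi$ vanish on $[0,a]$. For $t\geq a$, the semigroup
  property gives
  \[
    S_n\diamond\Psi_n(t)=S_n(t-a)Y(t),\qquad
    S\diamond\Psi(t)=S(t-a)Y(t).
  \]
  All these processes are c\`adl\`ag, so almost surely the identities
  hold for all $t\geq a$ at once. Consequently
  \[
    \sup_{t\leq T}\|S_n\diamond\Psi_n(t)-S\diamond\Psi(t)\|
    \leq\sup_{t\leq T}\rho_n(Y(t)),
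  \]
  and $q(\Psi)=0$ by Lemma \ref{lm:path} and \eqref{eq:q}.

  Now divide $(0,T]$ into $k$ intervals $(a,b]$ of equal length. Set
  $R_k(s):=S(s-a)$ on each of them, and $R_k(0):=I$. Then $R_k\Phi$ is a
  sum of $k$ integrands of the form $\Psi$, so $q(R_k\Phi)=0$. Since $S$
  is strongly continuous, $R_k(s)h\to h$ for all $s$ and $h$ as
  $k\to\infty$. By Lemma \ref{lm:dom},
  \[
    q(\Phi)\leq q(\Phi-R_k\Phi)\leq2C\|\Phi-R_k\Phi\|_\Lambda
    \xrightarrow{k\to\infty}0. \qedhere
  \]
\end{proof}

\section{Proof of the main results}\label{sec:proof}
\begin{proof}[Proof of Theorems \ref{thm:M} and \ref{thm:P}]
  Define $F:H\to E$ by $F(h):=(-f(h),B(h))$ in the martingale case and by
  $F(h):=(-f(h),G(\cdot,h))$ in the Poisson case, and define $F_n$
  likewise. These maps have a common Lipschitz constant $L$, and
  $F_n\to F$ pointwise. Replacing a c\`adl\`ag process by its left limits
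  does not affect Lebesgue integrals, so the mild solutions
  $u,u_n\in\HH_p$ are characterized by
  \begin{equation}\label{eq:mild}
    u=Su_0+S\diamond F(u_-),\qquad
    u_n=S_nu_{0n}+S_n\diamond F_n(u_{n-}).
  \end{equation}
  Subtracting, we get
  \begin{equation}\label{eq:diff}
    u_n-u=r_n+S_n\diamond\bigl(F_n(u_{n-})-F_n(u_-)\bigr),
  \end{equation}
  where
  \[
    r_n:=\bigl(S_nu_{0n}-Su_0\bigr)
    +\bigl(S_n\diamond F_n(u_-)-S\diamond F(u_-)\bigr).
  \]

  We claim that $r_n\to0$ in $\HH_p$. The first bracket is bounded,
  uniformly in time, by $e^{\eta T}\|u_{0n}-u_0\|+\rho_n(u_0)$. This
  tends to zero in $L_p(\Omega)$ by hypothesis and by Lemma \ref{lm:path}
  with $Y\equiv u_0$. As for the second bracket, $F_n(u_-)\to F(u_-)$
  pointwise on $\Omega\times[0,T]$, and
  \[
    \|F_n(u_-)\|_E\leq\sup_k\|F_k(0)\|_E+L\|u_-\|
    \in L_p(\Omega\times[0,T]).
  \]
  Hence $F_n(u_-)\to F(u_-)$ in $\Lambda$, and Theorem \ref{thm:conv}
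  proves the claim.

  Finally, \eqref{eq:diff} and \eqref{eq:max} give, for all $t\leq T$,
  \[
    \|u_n-u\|^p_{\HH_p(t)}\leq2^p\|r_n\|^p_{\HH_p}
    +(2CL)^p\int_0^t\|u_n-u\|^p_{\HH_p(s)}\,ds.
  \]
  By Gronwall's inequality,
  $\|u_n-u\|^p_{\HH_p}\leq2^pe^{(2CL)^pT}\|r_n\|^p_{\HH_p}\to0$.
\end{proof}

\section{On additive martingale noise}\label{sec:add}
When the noise is additive, hypothesis (Q) can be dropped and higher
moments are allowed \cite[Thm.~7.1]{MDZ}. This follows from the same
argument after a change of norm. We write $\Phi\cdot M$ for the
stochastic integral and $[V]$ for the scalar quadratic variation of a
martingale $V$.

\begin{thm}
  Let $2\leq p<\infty$, and assume \emph{(i)}, \emph{(ii)} and
  \emph{(iv')}. Let $B$, $B_n$ be predictable $\LL(K,H)$-valued processes
  with
  \[
    \E\Bigl(\int_0^T\|B\|_\LL^2\,d[M]\Bigr)^{p/2}<\infty,\qquad
    \E\Bigl(\int_0^T\|B_n-B\|_\LL^2\,d[M]\Bigr)^{p/2}\to0.
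  \]
  If $u$ and $u_n$ are the mild solutions to \eqref{eq:M} and
  \eqref{eq:Mn} with right-hand sides $B\,dM$ and $B_n\,dM$, then
  $u_n\to u$ in $\HH_p$.
\end{thm}
\begin{proof}
  Recall from \cite{Met} the space $\Lambda^2_M$ of integrands for $M$
  and the isometry
  \[
    \E[\Phi\cdot M](T)
    =\E\int_0^T\|\Phi Q_M^{1/2}\|^2_{\LL_2}\,d\langle M,M\rangle,
  \]
  where $Q_M$ is the density of $\langle\!\langle M,M\rangle\!\rangle$
  with respect to $\langle M,M\rangle$. Take $dX=dM$, and replace
  $\Lambda$ by the space $\Lambda'$ of those $\Phi\in\Lambda^2_M$ for
  which
  \[
    \|\Phi\|_{\Lambda'}
    :=\bigl\|[\Phi\cdot M](T)^{1/2}\bigr\|_{L_p(\Omega)}<\infty.
  \]
  Then \eqref{eq:int} is the Burkholder--Davis--Gundy inequality (see
  e.g.\ \cite{MR}). The estimate $[R\cdot V]\leq\|R\|_\LL^2\cdot[V]$
  shows that $B_n\to B$ in $\Lambda'$ and that
  $\|R\Phi\|_{\Lambda'}\leq\sup_s\|R(s)\|\,\|\Phi\|_{\Lambda'}$. The
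  proof of Proposition \ref{prop:max} thus remains valid.

  Lemma \ref{lm:dom} also holds in $\Lambda'$. Indeed, the random
  variables $\xi_n:=[((R_n-R)\Phi)\cdot M](T)$ tend to zero in
  $L_1(\Omega)$, by the isometry and dominated convergence. They are
  bounded by a fixed multiple of $[\Phi\cdot M](T)\in L_{p/2}(\Omega)$,
  so they tend to zero in $L_{p/2}(\Omega)$.

  The proof of Theorem \ref{thm:conv} now applies unchanged, and gives
  $S_n\diamond B_n-S\diamond B\to0$ in $\HH_p$. To conclude, add this
  term to $r_n$ in Section \ref{sec:proof}, and let $F$ and $F_n$ consist
  of their drift components only.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM}
S.~Albeverio, C.~Marinelli, and E.~Mastrogiacomo, \emph{Singular
perturbations and asymptotic expansions for SPDEs with an application to
term structure models}, arXiv:2012.14510.

\bibitem{DPKZ}
G.~Da~Prato, S.~Kwapie\'n, and J.~Zabczyk, \emph{Regularity of solutions
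of linear stochastic equations in Hilbert spaces}, Stochastics
\textbf{23} (1987), 1--23.

\bibitem{EN}
K.-J.~Engel and R.~Nagel, \emph{One-parameter semigroups for linear
evolution equations}, Springer, New York, 2000.

\bibitem{FM}
C.~A.~Fonseca-Mora, \emph{Time regularity of stochastic convolutions and
stochastic evolution equations in duals of nuclear spaces},
arXiv:2203.03788.

\bibitem{HS}
E.~Hausenblas and J.~Seidler, \emph{A note on maximal inequality for
stochastic convolutions}, Czechoslovak Math. J. \textbf{51} (2001),
785--790.

\bibitem{Kot82}
P.~Kotelenez, \emph{A submartingale type inequality with applications to
stochastic evolution equations}, Stochastics \textbf{8} (1982), 139--151.

\bibitem{Kot84}
P.~Kotelenez, \emph{A stopped Doob inequality for stochastic convolution
integrals and stochastic evolution equations}, Stochastic Anal. Appl.
\textbf{2} (1984), 245--265.

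\bibitem{KvN}
M.~Kunze and J.~van Neerven, \emph{Approximating the coefficients in
semilinear stochastic partial differential equations}, J. Evol. Equ.
\textbf{11} (2011), 577--604.

\bibitem{MDZ}
C.~Marinelli, L.~Di~Persio, and G.~Ziglio, \emph{Approximation and
convergence of solutions to semilinear stochastic evolution equations
with jumps}, J. Funct. Anal. \textbf{264} (2013), 2784--2816;
arXiv:1205.5875.

\bibitem{MPR}
C.~Marinelli, C.~Pr\'ev\^ot, and M.~R\"ockner, \emph{Regular dependence
on initial data for stochastic evolution equations with multiplicative
Poisson noise}, J. Funct. Anal. \textbf{258} (2010), 616--649;
arXiv:0808.1509.

\bibitem{MR}
C.~Marinelli and M.~R\"ockner, \emph{On the maximal inequalities of
Burkholder, Davis and Gundy}, Expo. Math. \textbf{34} (2016), 1--26.

\bibitem{Met}
M.~M\'etivier, \emph{Semimartingales}, de Gruyter, Berlin, 1982.

\bibitem{vNV}
J.~van Neerven and M.~Veraar, \emph{Maximal inequalities for stochastic
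convolutions and pathwise uniform convergence of time discretisation
schemes}, arXiv:2006.06964.

\bibitem{PZ}
S.~Peszat and J.~Zabczyk, \emph{Stochastic partial differential equations
with L\'evy noise}, Cambridge University Press, Cambridge, 2007.

\bibitem{SF}
B.~Sz.-Nagy and C.~Foia\c{s}, \emph{Harmonic analysis of operators on
Hilbert space}, North-Holland, Amsterdam, 1970.

\bibitem{ZDL}
X.~Zhang, L.~Dai, and M.~Liu, \emph{Trotter-Kato approximations of
semilinear stochastic evolution equations in Hilbert spaces},
arXiv:2103.03671.

\end{thebibliography}

\end{document}
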